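# Localization in Kleinberg's small-world model from a bounded number of long-range links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to recover the positions of $n=L^d$ nodes on a discrete torus from the long-range links of Kleinberg's small-world model. Each node has a fixed number $k$ of links, and the lattice edges are hidden. Kleinberg asked in 2006 whether the positions can be approximated in polynomial time. At the navigable exponent, we show that they can for every $k\ge2$: all but $o(n)$ nodes are localized with error $o(L)$. For $d\ge2$, a positive fraction of the nodes is localized with error $L^\theta$ whenever $\theta>e/B$, where $B=k+\sqrt{k(k-1)}$. No estimator achieves this for $\theta\le1/B$. If short lists of positions are allowed, the fraction that we localize is asymptotically the best possible for every $\theta>e/B$. Below the navigable exponent, error $o(L)$ is unattainable.

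## 1. Introduction

### 1.1 The small-world reconstruction problem

In Kleinberg's model [12], nodes occupy the sites of a $d$-dimensional lattice. Each node chooses $k$ long-range contacts, and a node at lattice distance $r$ is chosen with probability proportional to $r^{-\alpha}$. The central case is the *navigable* exponent $\alpha=d$. There, greedy routing along lattice edges and long-range links takes polylogarithmic time.

Greedy routing needs the positions of the nodes, which are often unavailable. Motivated by the Freenet peer-to-peer network, Sandberg [17] proposed to infer them from the links by Markov chain Monte Carlo, and supported the method by simulations. Kleinberg then included the following question among the open problems of his ICM survey [13].

*Only the long-range links are observed, and $d$ and $\alpha$ are known. Can a polynomial-time algorithm provably approximate the positions of the nodes?*

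When $k$ is fixed and $\alpha=d$, the graph is locally a tree. A typical link lies in no triangle and in no cycle of bounded length, so common neighbors cannot separate short links from long ones. Moreover, the link lengths are spread evenly over about $\log n$ dyadic scales. At any given scale, almost every node has no link at all.

### 1.2 Our contribution

We answer the question on the torus for all $\alpha\le d$. For $\alpha<d$, no positive fraction of the nodes can be localized with error $o(L)$. For $\alpha=d$ and any $k\geq2$, almost all nodes can be, in polynomial time.

We also quantify the accuracy. Let $G_\theta$ be the unobserved subgraph formed by the links of length at most $L^\theta$. Its local limit is a branching process, which survives with some probability $\pi_1(\theta)$. For $d\ge2$, we prove the following.

1. No estimator localizes more than a fraction $\pi_1(\theta)$ of the nodes with error $L^\theta$, even if it may list $n^{o(1)}$ positions per node. This fraction is zero for $\theta\le1/B$.
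2. For $\theta>e/B$, a polynomial-time algorithm attains the fraction $\pi_1(\theta)$ with such lists. With one position per node, it attains the probability $\pi_2(\theta)$ that the root has two infinite branches.

Our procedure builds on the Localize-and-Refine strategy of Giraud, Issartel and Verzelen [8]. They first place the points roughly on a circle. They then correct each position by a statistic that is linear in held-out affinities, with weights computed from the estimated distances.

Two obstacles arise in our setting. First, a node has $O(1)$ observations, whereas it has $n$ in [8]. We therefore refine *clusters* of nodes, which we certify to be close by means of edge-disjoint paths with $O(\log n)$ steps. Second, the refined estimator of [8] inherits the average error of its reference points. We connect each cluster to one common reference through a chain of sets of growing size. The inherited errors then cancel along the chain, and each refinement halves the maximum error.

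### 1.3 Related work

**Reconstruction in small-world models.** The closest guarantees are due to Abraham, Chechik, Kempe and Slivkins [2]. They recover the metric with low distortion, even for a superposition of several networks, when the degree is polylogarithmic in $n$. Their results for bounded degree require the local edges to be present. So do those of Chung and Lu [5] and of Fraigniaud, Lebhar and Lotker [7], who separate local from long-range edges. Testing proximity by edge-disjoint paths is an idea of [2, 5], where the paths have a bounded number of steps. The Watts–Strogatz and hidden nearest-neighbor models [4, 6] also contain a local lattice structure. We know of no earlier guarantee for fixed $k$ with the lattice edges hidden.

**Latent space models.** Optimal localization in one dimension is studied in [8, 11]. Huang, Jiradilok and Mossel [9, 10] treat manifolds and metric measure spaces. Our initial step uses their device of averaging edges between clusters and inverting the link function. These works require a diverging number of observations per node.

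**Sparse community detection.** Paths with $O(\log n)$ steps and intersections of large neighborhoods are standard tools for sparse block models [1, 14, 15]. Our last step, in which two branches must agree on a position, is related to ancestral reconstruction in the random cluster model of Mossel and Steel [16].

### 1.4 Notation and organization of the paper

*Notation.* Limits are taken as $L\to\infty$, with $d$, $k$ and all exponents fixed. The positive constants $C,c'$ may depend on these and may vary between occurrences. An event holds *with high probability* (w.h.p.) if its probability tends to one. Logarithms are natural, and $q^{*\ell}$ is the $\ell$-fold convolution of $q$.

*Organization.* Section 2 defines the model and the loss. Section 3 presents the algorithm and its guarantees, and Section 4 gives the lower bounds. Section 5 lists what remains open. The proofs are in the appendices.

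## 2. Model and identifiability issues

### 2.1 Statistical setting

Let $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, viewed as a subset of $\overline{\mathbb T}=(\mathbb R/L\mathbb Z)^d$. We write $|x-y|$ for the $\ell^1$ distance on $\overline{\mathbb T}$. The nodes $1,\dots,n$ have unknown positions $x_1,\dots,x_n$, which enumerate $\mathbb T$.

Every node has $k$ *slots*. Independently of all other slots, a slot of $u$ points to $v$ with probability $Q(x_v-x_u)$, where
$$Q(x)=\frac{|x|^{-\alpha}}{Z}\quad(x\ne0),\qquad Q(0)=0,$$
and $Z$ is the normalizing constant. We observe the resulting directed multigraph $G$, whose edges are the slots.

The *length* of an edge is the distance between its endpoints. A *path* may traverse edges in either direction, but uses no edge twice. A step is *forward* if it follows the orientation of the edge, and *backward* otherwise. By the Chernoff bound, all degrees are at most $\log n$ w.h.p.

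Except in Proposition 4.2, we take $\alpha=d$. Comparison with an integral gives
$$Z\asymp\log n,\qquad \sum_{|x|\le L^a}Q(x)=a+O(1/\log n)\quad\text{uniformly in }a\in[0,1].\tag{1}$$

### 2.2 Identifiability issues

The law of $G$ depends only on the pairwise distances. Positions can thus be recovered only up to the group $\mathcal O$ of isometries of $\overline{\mathbb T}$.

There is also a local obstruction. Suppose that a small set of nodes is attached to the rest of the graph only by edges much longer than $L^\theta$. Moving this set by $L^\theta$ hardly changes the probability of its edges.

To quantify this effect, we introduce a two-type Galton–Watson tree $\mathcal T_\theta$. The root and every forward child have $\mathrm{Bin}(k,\theta)$ forward children. Every backward child has $\mathrm{Bin}(k-1,\theta)$ forward children. Independently, every individual has $\mathrm{Poi}(k\theta)$ backward children. The mean matrix is $\theta\mathsf M$, where
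$$\mathsf M=\begin{pmatrix}k&k\\k-1&k\end{pmatrix}\quad\text{has largest eigenvalue}\quad B=k+\sqrt{k(k-1)}.$$

Let $\pi_j(\theta)$ be the probability that at least $j$ children of the root have infinite progeny. Explicitly,
$$\pi_j(\theta)=\mathbb P\big[\mathrm{Bin}(k,\theta a)+\mathrm{Poi}(k\theta a')\ge j\big],$$
where the two variables are independent and $(a,a')$ is the largest solution in $[0,1]^2$ of
$$1-a=(1-\theta a)^ke^{-k\theta a'},\qquad 1-a'=(1-\theta a)^{k-1}e^{-k\theta a'}.$$

We use the following classical facts [3, Chapter V]. On $(0,1)$, the functions $\pi_1,\pi_2$ are continuous, and they are positive exactly when $\theta B>1$. In that case, by the Kesten–Stigum theorem, every infinite branch almost surely grows at exponential rate $\theta B$.

**Problem formulation.** For lists of candidate positions $\Lambda_v\subset\overline{\mathbb T}$, define the fraction of nodes localized within distance $\rho$ by
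$$F(\Lambda,\rho)=\max_{g\in\mathcal O}\ \frac1n\,\#\Big\{v:\ \min_{z\in\Lambda_v}|z-gx_v|\le\rho\Big\}.$$
A point estimator $\hat x$ corresponds to $\Lambda_v=\{\hat x_v\}$. We wish to make $F(\cdot,L^\theta)$ as large as possible.

## 3. A multiscale Localize-and-Refine algorithm

### 3.1 Main result

Let $k\ge2$ and $\theta_*=e/B$. Since $B\ge2+\sqrt2$, we have $\theta_*<0.8$.

**Theorem 3.1.** *Let $\alpha=d\ge1$ and $k\ge2$. Fix $\theta_0$ with $\max(\theta_*,1-d/2)<\theta_0<1$. The procedure of Section 3.5 runs in polynomial time. It returns positions $\hat x_v$ and lists $\Lambda_v$ of size $n^{o(1)}$ such that, for every $\theta\in[\theta_0,1)$,*
$$\liminf\mathbb E\,F(\hat x,L^\theta)\ge\pi_2(\theta),\qquad \liminf\mathbb E\,F(\Lambda,L^\theta)\ge\pi_1(\theta).$$

The condition $\theta_0>1-d/2$ matters only on the ring $d=1$. One run of the procedure serves all $\theta\ge\theta_0$. Theorem 4.1 shows that the second bound cannot be improved.

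As $\theta\to1$, the survival probability of the forward tree alone tends to one, so $\pi_2(\theta)\to1$. This gives the positive answer to Kleinberg's question.

**Corollary 3.2.** *For $\alpha=d\ge1$ and $k\ge2$, we have $F(\hat x,L/\log n)\to1$ in probability.*

For large $k$, the optimal exponent is of order $1/k$.

**Corollary 3.3.** *Let $\alpha=d\ge2$ and $2/k\le\theta\le1/2$. A polynomial-time point estimator misses, by more than $L^\theta$, an expected fraction at most $2e^{-k\theta/4}+o(1)$ of the nodes. For uniformly random positions, every estimator misses an expected fraction at least $e^{-3k\theta}-o(1)$.*

Indeed, $2/k>\theta_*$, and the backward tree alone gives $a'\ge1/2$ when $k\theta\ge2$. Hence $1-\pi_2(\theta)\le(1+k\theta/2)e^{-k\theta/2}$. The lower bound follows from Theorem 4.1 and from $1-\pi_1(\theta)\ge(1-\theta)^ke^{-k\theta}$.

### 3.2 Sample splitting and clusters

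Let $\delta=1/\log n$. Independently, each slot is colored red with probability $\delta$, colored blue with probability $\delta$, and left uncolored otherwise. The uncolored edges form a graph $G^0$. The targets of the colored slots are held out.

The routine $\mathrm{Cluster}(\theta,\theta',\mu,\text{color})$ depends on two constants $c$ and $J$.

1. Retain each edge of $G^0$ independently with probability $\kappa=\theta_*/\theta$.
2. Call two distinct nodes *linked* if they are joined by $J$ edge-disjoint paths of retained edges, each with at most $T=\lfloor c\log n\rfloor$ steps.
3. Call a node *available* if it has a slot of the given color and belongs to no cluster yet. As long as some node is linked to $\mu$ available nodes, make these $\mu$ nodes a new cluster.

**Proposition 3.4.** *Let $\theta_*\le\theta<\theta'<1$ and $\mu\le n^\theta/\log^2n$. There exist $c,J$, depending only on $\theta,\theta'$, such that w.h.p.:*

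*(i) every cluster has diameter at most $2L^{\theta'}$;*

*(ii) every ball of radius $\rho\in[L^{\theta'},L]$ contains at least $\rho^d(\log n)^{-d-3}$ clustered nodes.*

Fix exponents $\theta_*<\theta_1<\theta_2<\theta_0$ with $\theta_1<0.9$ and $\theta_2>1-d/2$. Set
$$\varepsilon=\theta_*/20,\qquad m=\lfloor n^{10\varepsilon}\rfloor,\qquad M=\lfloor(1-\theta_2)\log_2L\rfloor,\qquad \mu_0=\lfloor n^{0.9-\varepsilon}\rfloor .$$
We make two separate calls to the routine.

- The *coarse clusters* are given by $\mathrm{Cluster}(0.9,\,0.9+\varepsilon,\,\mu_0,\,\text{red})$.
- The *fine clusters* $C_1,\dots,C_N$ are given by $\mathrm{Cluster}(\theta_*,\,\theta_1,\,(M+1)m,\,\text{blue})$. Their members are called *anchors*.

For each clustered node, we select one slot of the relevant color. We split each $C_i$ into parts $C_i^0,\dots,C_i^M$ of size $m$. None of these choices uses a held-out target. In the analysis, $y_i$ denotes the position of one member of $C_i$.

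### 3.3 Step 2: refined estimation

The refinement has $M$ rounds. Round $j$ takes estimates $\hat y_1,\dots,\hat y_N$ as input and reads only the selected slots of the parts $C_i^j$.

Let $A_{ii'}$ be the number of selected slots of $C_i^j$ that point into $C_{i'}^j$, and let $\hat D_{ii'}=|\hat y_i-\hat y_{i'}|$. For disjoint sets $I,I'$ of cluster indices, define
$$W(I,I')=\frac1{d|I||I'|}\sum_{i\in I,\ i'\in I'}\Big(\hat D_{ii'}-\frac{Z}{m^2}A_{ii'}\hat D_{ii'}^{\,d+1}\Big).\tag{2}$$
The $\ell^1$ norm is linear on each orthant. If $I'$ is seen from $I$ in the orthant of a sign vector $s$, then $W(I,I')$ estimates the difference between the mean errors of $I'$ and $I$ in the direction $s$.

We chain these statistics. Set $\rho_j=2^{1-j}L/100$ and $\sigma_l=\min(2^l\rho_j,L/100)$. For a cluster $i$ and a sign vector $s\in\{\pm1\}^d$, define
$$z_l=\hat y_i+\sigma_ls\quad(0\le l<j),\qquad z_l=z_{l-1}+w\quad(j\le l\le j+99).$$
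Here $w$ is the unique vector with $s_aw_a\in[L/100,L/50)$ for all $a\le d$ and $z_{j+99}=0$ in $\overline{\mathbb T}$. Put
$$I_{-1}=\{i\},\qquad I_l=\{i':|\hat y_{i'}-z_l|\le\sigma_l/8\}.$$
The last set $I_{j+99}$ depends on neither $i$ nor $s$. All clusters are updated simultaneously by
$$\hat y_i\ \leftarrow\ \hat y_i-2^{-d}\sum_{s\in\{\pm1\}^d}\Big(\sum_{l=0}^{j+99}W(I_{l-1},I_l)\Big)s,\tag{3}$$
and the result is rounded to $\mathbb T$.

**Proposition 3.5.** *There is a constant $K=K(d)$ such that the following holds for large $L$ and all $j\le M$. Condition on everything used before round $j$. Suppose that the fine clusters satisfy (i) and (ii) of Proposition 3.4, and that*
$$\min_{g\in\mathcal O}\max_i|\hat y_i-gy_i|\le\rho_j/K.$$
*Then, with probability at least $1-1/n$, the updated estimates satisfy the same bound with $\rho_{j+1}=\rho_j/2$ in place of $\rho_j$.*

### 3.4 Step 1: initial localization

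To start the refinement, a maximum error $o(L)$ is enough.

Let $A'_{bb'}$ be the number of selected red slots of the coarse cluster $b$ that point into the coarse cluster $b'$. We estimate their distance by
$$\tilde D_{bb'}=\big(\mu_0^2/(ZA'_{bb'})\big)^{1/d}\quad(b\neq b'),\qquad\tilde D_{bb}=0.$$

Let $P=\{0,L/4,L/2,3L/4\}^d$. For each assignment $p\mapsto b(p)$ of coarse clusters to the points of $P$, compute
$$\tilde y_b\in\operatorname*{argmin}_{z\in\mathbb T}\ \max_{p\in P}\big||z-p|-\tilde D_{b\,b(p)}\big|.$$
Keep an assignment that minimizes the distortion $\max_{b,b'}\big||\tilde y_b-\tilde y_{b'}|-\tilde D_{bb'}\big|$.

Finally, set $\hat y_i=\tilde y_b$, where $b$ is a coarse cluster receiving the most selected slots from $C_i^0$.

**Proposition 3.6.** *W.h.p., $\min_{g\in\mathcal O}\max_i|\hat y_i-gy_i|=o(L)$.*

### 3.5 Final step

It remains to pass from the anchors to the other nodes. Let $t=\lceil(\log\log n)^2\rceil$.

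> **Multiscale Localize-and-Refine procedure**
>
> **A) Clusters.** Color the slots, and build the coarse and fine clusters.
>
> **B) Localization of the anchors.** Compute the initial estimates of Section 3.4. Apply (3) for $j=1,\dots,M$. Give each anchor $a\in C_i$ the position $\bar x_a=\hat y_i$.
>
> **C) Localization of all nodes.** For each node $v$, consider the paths with between $1$ and $t+1$ steps that lead in $G$ from $v$ to an anchor.
> 1. Let $\Lambda_v$ be the set of positions $\bar x_a$ of their endpoints.
> 2. Among the edge-disjoint pairs of such paths, choose one whose endpoints $a_1,a_2$ minimize $|\bar x_{a_1}-\bar x_{a_2}|$. Set $\hat x_v=\bar x_{a_1}$, or $\hat x_v=0$ if there is no such pair.

The procedure stops with an arbitrary output if a denominator vanishes, if a degree exceeds $\log n$, or if there are more than $n^2B^T$ paths with at most $T$ steps. The last event has vanishing probability by Lemma A.1(a). Otherwise, exhaustive search over $J$-tuples of paths takes polynomial time, and $|\Lambda_v|\le(\log n)^{t+2}=n^{o(1)}$.

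## 4. Minimax lower bound

In this section, $(x_1,\dots,x_n)$ is a uniformly random enumeration of $\mathbb T$. The bounds therefore also hold in the worst case. The estimators may have unlimited computing time.

**Theorem 4.1.** *Let $\alpha=d\ge1$, $k\ge1$ and $\theta\in(0,1)$. For any estimator whose lists have size at most $n^{o(1)}$,*
$$\limsup\mathbb E\,F(\Lambda,L^\theta)\le\pi_1(\theta).$$

In particular, no positive fraction of the nodes can be localized within $L^{1/B}$ when $k\geq2$. For $k=1$ we have $B=1$, so no exponent $\theta<1$ is attainable. The condition $k\ge2$ in Theorem 3.1 is thus necessary for polynomial accuracy.

The navigable exponent is also the smallest one that allows an error $o(L)$.

**Proposition 4.2.** *Let $0\le\alpha<d$ and $k\ge1$. For any point estimator $\hat x$ and any sequence $\epsilon_n\to0$, we have $\mathbb E\,F(\hat x,\epsilon_nL)\to0$.*

## 5. Discussion

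At the navigable exponent, two links per node suffice to recover almost all positions. For $d\ge2$ and $\theta>e/B$, the best fraction that can be localized by short lists is exactly $\pi_1(\theta)$, and it is attained in polynomial time.

Several questions remain open.

- We determine the smallest attainable exponent only up to a factor $e$: for $d\geq 2$, it lies between $1/B$ and $e/B$. Appendix A explains why our path test stops at $e/B$.
- For $d=1$, we do not prove that the additional restriction $\theta>1/2$ is necessary.
- We do not treat $\alpha>d$, where most links have bounded length and the graph is no longer locally a tree.
- We work with periodic boundary conditions, and our running time is a polynomial of high degree. Our results give no guarantee for Sandberg's Markov chain.

## Appendix A. Two lemmas on paths

A *walk* is a sequence of sites of $\mathbb T$. Its *weight* is the product of $Q$ over its increments.

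**Lemma A.1.** *Let $k\ge2$.*

*(a) The expected number of paths of $G$ that follow a given $\ell$-step walk is at most $CB^\ell$ times its weight. For tuples of edge-disjoint paths, these bounds multiply.*

*(b) Fix $a_0\in(0,1)$ and $c>0$. Uniformly in $x$ and $\ell\le c\log n$, the $\ell$-step walks from $0$ to $x$ that have a step of length at least $L^{a_0}$ have total weight at most*
$$n^{o(1)}\max_{a\in[a_0,1]}a^\ell n^{-a}.$$

*Proof.* (a) Each step requires an orientation and a slot. There are at most $k$ choices of slot, and at most $k-1$ for a forward step that follows a backward step. The number of choices is therefore governed by $\mathsf M$, and is at most $CB^\ell$. Distinct slots are independent, which gives both claims.

(b) Specify which step is the longest. Also specify which of $O(\log n)$ ranges $[L^a,CL^a]$, with $a\in[a_0,1]$, contains its length. By (1), the other steps have total weight at most $(a+C/\log n)^{\ell-1}\le Ca^\ell$. Together with $x$, they determine the longest step, whose weight is at most $n^{-a}$. ∎

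This lemma explains the constant $e$. With $c\log n$ steps, the paths that join two nodes at scale $L^a$ contribute the exponent $c\log(Ba)-a$. We need this exponent to be positive at the target scale and negative at all larger scales. It is maximal at $a=c$, where it equals $c\log(Bc/e)$. This maximum is positive only when $c>e/B$.

The second lemma compares neighborhoods with a branching walk. Suppose that each slot is declared *open* or not, using only its own target, color and independent coins. Suppose that a slot at $x$ is open and points to $y$ with probability $q(y-x)$, where $q\le Q$ is symmetric.

In the associated *branching walk*, a particle at $x$ has $k$ free slots, or $k-1$ if it is a backward child. We may also give the roots no free slots. Each free slot produces at most one forward child, placed at $y$ with probability $q(y-x)$. In addition, each of the $k$ slots at each site $y$ produces a backward child at $y$ with probability $q(y-x)$. All these draws are independent.

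We generate the particles in breadth-first order. A particle is *dead* if its parent is dead, or if its site is occupied by an earlier living particle.

**Lemma A.2.** *Given distinct roots, there is a randomized exploration of the open edges that produces a forest distributed as the living particles of generations $0,\dots,h$.*

*Given the exploration, the slots not used by the forest are independent. For such a slot at a node of generation $h$, every outcome other than "open and pointing to an earlier generation" has at least its unconditional probability.*

*Proof.* When a node is processed, test one slot at a time. Ask whether each of its free slots is open and points to an undiscovered node. Then ask whether each slot of each undiscovered node is open and points to it.

No pair (slot, target) is tested twice. The only information on an unused slot is the event $R$ that its earlier tests were not accepted. This event contains every outcome that has not been tested. The conditional probability of each such outcome is thus its original probability divided by $\mathbb P(R)$.

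Accept a successful test with probability $\mathbb P(R)$, and record nothing more about a rejected test. The accepted children then have the law of the living children in the branching walk. Each possible transcript is an intersection of events concerning separate slots, which gives the conditional independence. ∎

## Appendix B. Proofs of the main results

### B.1 Proof of Proposition 3.4

Since $\kappa B=e/\theta$, the relevant exponent is
$$f_c(a)=c\log(ea/\theta)-a.$$
We have $f_\theta\le0$, with equality only at $a=\theta$. Fix $a_0\in(\theta,\theta')$. Choose $c\in(\theta,2\theta)$ so close to $\theta$ that $\max_{[a_0,1]}f_c=-2\gamma<0$, and set $J=\lceil3/\gamma\rceil$.

**Distant nodes are not linked.** Suppose that $|x_u-x_v|>L^{\theta'}$. Any path from $u$ to $v$ with at most $T$ steps contains an edge longer than $L^{a_0}$. By Lemma A.1, the expected number of such retained paths is at most
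$$n^{o(1)}\sum_{\ell\le T}\max_{a\in[a_0,1]}(ea/\theta)^\ell n^{-a}\le n^{-\gamma}.$$
The probability of $J$ edge-disjoint ones is at most $n^{-3}$. A union bound over $(u,v)$ proves (i).

**Nearby nodes are often linked.** Put $r=L^\theta$. We claim that if $0<|x_u-x_v|\le r$, then the following event has probability at least $c'\delta$:
$$v\text{ has a slot of the given color, and is linked to }u\text{ by paths staying within distance }Tr\text{ of }x_u.\tag{4}$$

Declare open the retained edges with length in $[L^\eta,r]$. Let $q$ be the corresponding kernel, and let $b=B\sum_xq(x)$. By (1), $b\to e(1-\eta/\theta)$. Since $c>\theta$, we can fix $\eta>0$ so small that
$$\lim c\log b>\theta.\tag{5}$$
Let $h=\lfloor(T-1)/2\rfloor$. Run the branching walk up to generation $h$ from the roots $x_u,x_v$, giving the roots no free slots.

*Growth.* The number of children of a root converges to a nondegenerate Poisson law. Hence both roots have at least $J$ children with probability bounded away from zero.

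Let $Y$ be the number of generation-$h$ descendants of one child, dead or alive. The mean matrix is $(b/B)\mathsf M$, the offspring variances are bounded, and $b$ is bounded away from $1$. Therefore $\mathbb EY\ge c'b^h$ and $\mathbb EY^2\le Cb^{2h}$. We apply the Paley–Zygmund inequality to the first $J$ children of each root. By independence, with probability at least $c'$, each of these $2J$ children has at least $c'b^h$ descendants in generation $h$.

*Deaths.* We have $\max_a f_{c/2}(a)=(c/2)\log(c/2\theta)<0$. Lemma A.1(b) thus gives some $\gamma'\in(0,\eta)$ such that, for $1\le j\le h$,
$$B^j\max_xq^{*j}(x)\le n^{o(1)}\max_{a\in[\eta,1]}\max\big(n^{-a},n^{f_{c/2}(a)}\big)\le n^{-\gamma'}.\tag{6}$$

We count the pairs of distinct particles $(\xi,\xi')$ on the same site, where $\xi$ is in generation $i\ge1$ and $\xi'$ is in generation at most $i$.

- If $\xi'$ is a root or an ancestor of $\xi$, then the last step of $\xi$ hits one of at most $h+1$ prescribed sites. The expected number of such pairs is at most $Chb^in^{-\eta}$.
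- Otherwise, the line of $\xi'$ leaves that of $\xi$, or starts at the other root, and then makes $j\in[1,h]$ steps. Condition on the line of $\xi$, apply (6), and sum over $j$ and the branching point. The expected number of such pairs is at most $Ch^2b^in^{-\gamma'}$.

Given the first $i$ generations, $\xi$ has on average at most $Cb^{h-i}$ descendants in generation $h$. The expected number of dead particles in generation $h$ is therefore at most $Ch^3n^{-\gamma'}b^h=o(b^h)$. By Markov's inequality, with probability at least $c'$, each of the $2J$ subtrees has at least $c'b^h$ living particles in generation $h$.

*Closing the paths.* Realize these subtrees in the graph by Lemma A.2, and pair the $J$ subtrees of $u$ with those of $v$. Their nodes lie within distance $Tr$ of $x_u$. Since $k\ge2$, every node in generation $h$ has an unused slot.

Given the exploration, such a slot is a retained edge into the last generation of the paired subtree with probability at least $c'b^h/(Z(2Tr)^d)$. These slots are independent. A given pair of subtrees is thus left unconnected with probability at most
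$$\exp\Big(-\frac{c'b^{2h}}{Z(2Tr)^d}\Big),$$
which tends to zero by (5). We obtain $J$ edge-disjoint paths with $2h+1\le T$ steps. No slot of $v$ has been examined, so $v$ has a slot of the given color with conditional probability at least $\delta$. This proves the claim.

**Density.** Let $N_u$ count the nodes $v$ within distance $r$ of $u$ that satisfy (4). Then $N_u\le Cr^d$ and $\mathbb EN_u\ge c'\delta r^d$. Hence, for a smaller constant $c'$, the event $\{N_u\ge c'\delta r^d\}$ has probability at least $c'\delta$.

This event depends only on the slots in the ball of radius $Tr$ around $x_u$. When the routine stops, fewer than $\mu=o(\delta r^d)$ nodes linked to $u$ are available. On this event, the ball therefore contains at least $c'\delta r^d/2$ clustered nodes.

A ball of radius $\rho\in[L^{\theta'}/2,L]$ contains at least $c'(\rho/Tr)^d$ disjoint balls of radius $Tr$. This number is at least a positive power of $n$, and the corresponding events are independent. We apply the Chernoff bound, and a union bound over lattice centers and integer radii. W.h.p., every such ball contains at least $c'\delta^2T^{-d}\rho^d$ clustered nodes. This implies (ii). ∎

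### B.2 Proof of Proposition 3.5

Only distances enter the law of the edges. We may therefore apply $g$ to all true positions and assume that it is the identity.

Let $K\ge100$, $\zeta=\rho_j/K$ and $R=2L^{\theta_1}$. Since $\rho_j\ge L^{\theta_2}/50$, we have $R\log n=o(\zeta)$. Write $y_i=\hat y_i+\Delta_i$, where $\Delta_i\in\mathbb R^d$ has $\ell^1$ norm at most $\zeta$. Let $\bar\Delta_I$ be the average of the $\Delta_i$ over $I$.

Fix a chain, and consider one link $(I,I')=(I_{l-1},I_l)$, with $\sigma=\sigma_l$.

**Size.** The set $I_l$ contains every cluster that has a member within distance $\sigma/16$ of $z_l$. By Proposition 3.4(ii),
$$m|I_l|\ge\sigma_l^d\,n^{-o(1)}\qquad(l\ge0).\tag{7}$$

**Bias.** Let $i\in I$ and $i'\in I'$. By construction, $\hat y_{i'}-\hat y_i$ has a representative $z$ with $\sigma/4\le s_az_a\le3\sigma$ for all $a$. For $u\in C_i$ and $v\in C_{i'}$, the displacement $x_v-x_u$ differs from $z$ by at most $2\zeta+2R\le\sigma/8$. Its coordinates thus have the signs $s_a$, and absolute values below $L/2$. Consequently,
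$$D:=|x_v-x_u|=\hat D_{ii'}+s\cdot(\Delta_{i'}-\Delta_i)+O(R).$$
Taylor's formula gives
$$\hat D_{ii'}-\hat D_{ii'}^{\,d+1}D^{-d}=d\,(D-\hat D_{ii'})+O(\zeta^2/\sigma).$$

The slots read in round $j$ are independent of everything used before. The conditional mean of $ZA_{ii'}/m^2$ is thus the average of $D^{-d}$ over $C_i^j\times C_{i'}^j$. It follows that
$$\mathbb EW(I,I')=s\cdot(\bar\Delta_{I'}-\bar\Delta_I)+O(R+\zeta^2/\sigma),\tag{8}$$
with constants depending only on $d$.

**Fluctuations.** The random part of (2) is, up to its sign, a sum of independent nonnegative variables, one for each slot. Their total mean is $O(\sigma)$. By (7), each of them is at most
$$\frac{CZ\sigma^{d+1}}{m^2|I||I'|}\le\frac{\sigma n^{o(1)}}{m|I|}.$$
Bernstein's inequality gives, with probability at least $1-n^{-3}$,
$$|W(I,I')-\mathbb EW(I,I')|\le\frac{\sigma n^{o(1)}}{\sqrt{m|I|}}.\tag{9}$$
For $l=0$, this bound is $\rho_jm^{-1/2}n^{o(1)}$. For $l\ge1$, it is at most $\sigma_l^{1-d/2}n^{o(1)}$, again by (7). There are $O(n\log n)$ links in all, so (9) holds for all of them with probability at least $1-1/n$.

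**Summing along the chain.** Let $\bar\Delta=\bar\Delta_{I_{j+99}}$, which is the same for all chains. The main terms of (8) telescope to $s\cdot(\bar\Delta-\Delta_i)$. We also have $\sum_l\sigma_l^{-1}\le C/\rho_j$, and $2^{-d}\sum_sss^\top$ is the identity matrix. The updated estimate (3) therefore differs from $y_i-\bar\Delta$ by at most
$$\frac{C\zeta}{K}+CR\log n+n^{o(1)}\Big(\rho_jm^{-1/2}+L^{\max(0,\,1-d/2)}\Big).$$
For $K=K(d)$ large enough, the first term is at most $\zeta/4$. The other terms are $o(\zeta)$, because $\theta_2>1-d/2$. Translation by $-\bar\Delta$ is an isometry, which completes the proof. ∎

### B.3 Proof of Proposition 3.6

We work on the event of Proposition 3.4 for both families of clusters. Let $y'_b$ be the position of a member of the coarse cluster $b$. These points form an $o(L)$-net of the torus.

**Distances.** For $b\ne b'$, the variable $A'_{bb'}$ is a sum of independent indicators. Its mean satisfies $\lambda_{bb'}\ge\mu_0^2/(Z(dL)^d)\ge n^{0.7}$. W.h.p., we thus have $A'_{bb'}=(1+O(n^{-1/4}))\lambda_{bb'}$ for all pairs.

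The quantity $(\mu_0^2/(Z\lambda_{bb'}))^{1/d}$ lies between the smallest and the largest distance from a node of $b$ to a node of $b'$. Hence, uniformly in $b,b'$,
$$\tilde D_{bb'}=|y'_b-y'_{b'}|+o(L).\tag{10}$$

**Coordinates.** Let $\mathbf e_a$ be the $a$-th basis vector. Then
$$|z-p|-|z-p-\tfrac L2\mathbf e_a|=2|z_a-p_a|-\tfrac L2,$$
where $|z_a-p_a|$ is the distance on the circle. Taking $p_a=0$ and $p_a=L/4$ shows that the distances to $P$ determine $z$. It also shows that an error $o(L)$ in these distances produces an error $o(L)$ in $z$.

Assigning to each $p\in P$ its nearest coarse cluster therefore yields a distortion $o(L)$. The selected assignment does at least as well. By (10), it satisfies $|\tilde y_b-\tilde y_{b'}|=|y'_b-y'_{b'}|+o(L)$ uniformly.

Now rescale the torus by $1/L$. The maps $y'_b\mapsto\tilde y_b$ are defined on nets of vanishing mesh and have vanishing distortion. By the Arzelà–Ascoli argument, every subsequence has a further subsequence converging uniformly to a distance-preserving map of the torus into itself. Such a map of a compact space is onto. Hence $\min_g\max_b|\tilde y_b-gy'_b|=o(L)$.

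**Fine clusters.** For each $i$, some coarse cluster lies entirely within distance $CL^{0.9+\varepsilon}$ of every node of $C_i$. The mean number of selected slots of $C_i^0$ that point into it is at least
$$\lambda_0=c'mn^{-2\varepsilon}/Z\ge n^{7\varepsilon}.$$
For a coarse cluster at distance at least $L/\log n$ from $C_i$, this mean is at most $Cm\mu_0(\log n)^d/n=o(\lambda_0)$. By the Chernoff bound, w.h.p. no such distant cluster is selected for any $i$. ∎

### B.4 Proof of Theorem 3.1

By Propositions 3.4 to 3.6, w.h.p. there is $g\in\mathcal O$ such that
$$|\bar x_a-gx_a|\le L^{\theta_2}\quad\text{for every anchor }a.\tag{11}$$
Fix a node $v$, exponents $\theta_2<\theta'<\theta''<\theta$, and $p\in(1/B,\theta')$.

**Infinite branches lead to nearby anchors.** Let $\eta=(\theta'-p)/2$. Take the edges of $G^0$ with length in $[L^\eta,L^{\theta'}]$, and thin them so that each slot is open with probability exactly $p$. This is possible by (1). Explore the open edges from $v$ up to generation $t$.

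The branching walk has $n^{o(1)}$ particles in expectation, and $\max q\le n^{-\eta}$. Hence w.h.p. no particle dies. Le Cam's Poisson approximation costs $O(n^{-\eta})$ per particle. The explored tree can thus be coupled to agree w.h.p. with the first $t$ generations of $\mathcal T_p$.

Fix $b_0\in(1,pB)$. For $j=1,2$, with probability at least $\pi_j(p)-o(1)$, there are $j$ branches at $v$ that each have at least $b_0^t$ nodes in generation $t$. The number $b_0^t$ exceeds every power of $\log n$. By Lemma A.2, w.h.p. the last generation of each of these branches carries at least $\delta b_0^t/2$ colored slots.

Condition on $G^0$, the colors and all auxiliary coins. This fixes the anchors and the branches, while the targets of the colored slots remain independent. By Proposition 3.4(ii), each such slot points to an anchor within distance $L^{\theta'}$ with probability at least $c'(\log n)^{-d-4}$. W.h.p., each of the branches has a slot that does so.

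We conclude that, with probability at least $\pi_j(p)-o(1)$, there are $j$ edge-disjoint paths of $t+1$ steps from $v$ to anchors within distance $(t+1)L^{\theta'}$ of $x_v$. We combine this with (11).

- For $j=1$, the list $\Lambda_v$ contains a point within distance $L^\theta$ of $gx_v$.
- For $j=2$, the pair chosen by the procedure satisfies $|x_{a_1}-x_{a_2}|\le L^{\theta''}$.

**Two paths rarely agree on a wrong position.** An $\ell$-step walk from $0$ to $y$ has a step of length at least $|y|/\ell$. Hence $Q^{*\ell}(y)\le\ell(\ell/|y|)^d$.

Consider the pairs of edge-disjoint paths from $v$, each with at most $t+1$ steps, whose endpoints $z_1,z_2$ satisfy
$$|z_1-x_v|\ge L^\theta/2\qquad\text{and}\qquad|z_1-z_2|\le L^{\theta''}.$$
Given $z_1$, there are at most $Cn^{\theta''}$ choices of $z_2$, all at distance at least $L^\theta/4$ from $x_v$. By Lemma A.1(a), the expected number of such pairs is at most $n^{\theta''-\theta+o(1)}=o(1)$.

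Therefore, with probability at least $\pi_2(p)-o(1)$,
$$|\hat x_v-gx_v|\le L^{\theta_2}+L^\theta/2\le L^\theta.$$
These bounds are uniform in $v$, and $g$ does not depend on $v$. We average over $v$, then let $p$ and $\theta'$ increase to $\theta$. The continuity of $\pi_1$ and $\pi_2$ concludes the proof. ∎

## Appendix C. Proofs of the lower bounds

By conditioning on its internal randomness, we may assume that the estimator is deterministic.

### C.1 Proof of Theorem 4.1

Fix an integer $K$ and exponents $\theta<\theta'<\theta''<\min(1,2\theta')$. Call a node *small* if its component in $G_{\theta''}$ has at most $K$ nodes, and *isolated* if this component is a singleton.

Since $\max Q\to0$, the exploration of the first $K$ nodes of a component converges in law to that of $\mathcal T_{\theta''}$. The expected fraction of nodes that are not small thus tends to $\mathbb P(|\mathcal T_{\theta''}|>K)$. This tends to $\pi_1(\theta)$ when $K\to\infty$ and then $\theta''\downarrow\theta$. It is therefore enough to show that, in expectation, only $o(n)$ small nodes are localized.

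**Reduction to one distance.** Let $\mathcal D_{uv}$ be the set of distances between the points of $\Lambda_u$ and those of $\Lambda_v$. It is determined by $G$ and has $n^{o(1)}$ elements. Let $E_{uv}$ be the event that $v$ is small and that $|x_u-x_v|$ lies within $2L^\theta$ of $\mathcal D_{uv}$.

If two small nodes $u,v$ are localized under the same isometry, then $E_{uv}$ holds. It thus suffices to prove that $\mathbb P(E_{uv})\to0$, uniformly in $u\ne v$.

**Many possible moves.** Let $H=\{h\in\mathbb T:|h|\le L^{\theta'}\}$. For a fixed set $X$ of at most $K$ sites, let $N_X$ count the $h\in H$ such that all nodes on $X+h$ are isolated.

The slots on $X+h$ are all longer than $L^{\theta''}$ with probability at least $(1-\theta''-o(1))^{kK}$. Independently, no other slot points into $X+h$ with probability at least $e^{-kK}-o(1)$. Hence $\mathbb EN_X\ge c'|H|$.

The variable $N_X$ depends on at most $Cn^{\theta''}$ slots, and each of them changes it by at most $3K$. McDiarmid's inequality gives
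$$\mathbb P\big(N_X<\mathbb EN_X/2\big)\le\exp\big(-c'n^{2\theta'-\theta''}\big).$$
A union bound shows that w.h.p. $N_X\ge c'|H|$ for all such sets $X$.

Let $E'$ be the part of $E_{uv}$ on which this holds, all degrees are at most $\log n$, and $u$ lies outside the component $S$ of $v$. Then $\mathbb P(E_{uv}\setminus E')\to0$.

For $(x,G)\in E'$, call $h\in H$ *admissible* if the sites $x_S+h$ are occupied by isolated nodes outside $S\cup\{u\}$. There are at least $c'|H|-K(K+1)$ admissible vectors. For each of them, define $x^h$ by exchanging the position of every $w\in S$ with that of the node at $x_w+h$.

**The likelihood barely changes.** The edges inside $S$ keep their lengths. At most $2K\log n$ other edges touch a moved node. Each of them is longer than $L^{\theta''}$, and its length changes by at most $2L^{\theta'}$. The probability $\mathbb P(x,G)$ of a configuration is proportional to the product of $Q$ over the edges. For large $L$, we therefore have
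$$\mathbb P(x^h,G)\ge\tfrac12\,\mathbb P(x,G).\tag{12}$$

**Double counting.** Fix $(x',G)$. We count the pairs $(x,h)$ with $(x,G)\in E'$, $h$ admissible and $x^h=x'$. The set $S$ is connected in $G$ and contains $v$, which leaves at most $(K\log n)^K$ choices. Together with $h$, it determines $x$.

The vector $h$ must bring $|x'_v-h-x'_u|$ within $2L^\theta$ of $\mathcal D_{uv}$. Once the last $d-1$ coordinates of $h$ are fixed, at most $n^{o(1)}L^\theta$ values of the first coordinate do so. There are thus at most $n^{o(1)}L^{\theta-\theta'}|H|$ pairs $(x,h)$.

Summing (12) over $E'$ and over the admissible vectors yields
$$c'|H|\,\mathbb P(E')\le n^{o(1)}L^{\theta-\theta'}|H|.$$
Hence $\mathbb P(E')\to0$. ∎

### C.2 Proof of Proposition 4.2

We may assume that $\epsilon=\epsilon_n\ge L^{-1/2}$. As in C.1, it suffices to show that, uniformly in $u\ne v$, the event
$$E=\big\{\,\big||x_u-x_v|-|\hat x_u-\hat x_v|\big|\le2\epsilon L\,\big\}$$
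has vanishing probability.

Call a node *free* if its degree is at most $\epsilon^{-1/8}$ and all its edges are longer than $\epsilon^{1/4}L$. The mean degree is $2k$, and $\sum_{|x|\le\epsilon^{1/4}L}Q(x)=O(\epsilon^{(d-\alpha)/4})$. Each node is therefore free w.h.p.

Let $H=\{h\in\mathbb T:|h|\le\sqrt\epsilon L\}$. Call $h\in H$ admissible if $x_v+h$ is occupied by a free node other than $u$ and $v$. Let $E'$ be the part of $E$ on which $v$ is free and at least half of $H$ is admissible. By Markov's inequality, $\mathbb P(E\setminus E')\to0$.

On $E'$, for admissible $h$, exchanging $v$ with the node at $x_v+h$ affects at most $2\epsilon^{-1/8}$ edges. It multiplies each of their lengths by $1+O(\epsilon^{1/4})$, so (12) holds. Given the new configuration and $G$, at most $C\sqrt\epsilon\,|H|$ vectors $h$ are compatible with $E$. The same double counting gives $\mathbb P(E')\le C\sqrt\epsilon$. ∎
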